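\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\title{Optimal convergence rates for semigroups and heat kernels\\ associated with resistance forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the semigroup and the heat kernel of a compact measured resistance metric space depend in a Lipschitz way on the space, with respect to the bounded Lipschitz distance. Oishi recently obtained H\"older estimates, with exponents below $2/7$, under volume and resistance hypotheses. Our estimates have the optimal exponent $1$, need none of these hypotheses, and contain no Hausdorff distance. Their dependence on time is optimal up to a logarithm. We also treat non-compact spaces. As applications, we find the exact order of the error for the heat kernel of the random walk on the Sierpinski gasket, and for the quenched Berry--Esseen and local limit theorems of the one-dimensional Bouchaud trap model with traps of finite mean.
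\end{abstract}

\tableofcontents

\section{Introduction}

A resistance metric and a measure together determine a Markov process \cite{Kig01,Kig12}. For many random walks on fractals and random graphs the metric and the measure are easier to control than the process. One would therefore like to know how much the process changes when they are perturbed. The main earlier results are the following.
\begin{itemize}
\item Convergence of the spaces implies convergence of the processes, under a non-explosion condition. This was shown for trees in \cite{ALW17}, and for resistance forms in \cite{CHK17,Cr18}. These results give no rate.
\item For graph approximations of post-critically finite fractals, Post and Simmer \cite{PS18} obtained rates for resolvents and heat operators in the $L^2$ operator norm.
\item Oishi \cite{Oi26} obtained the first pointwise rates for general resistance forms. This is the work closest to ours, and to our knowledge its rates have not been improved.
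\end{itemize}

For a function $f$ on a metric space $(M,d)$ and $\kappa\in(0,1]$, let $\|f\|_M$ be its supremum norm and $\|f\|_{\Lip^\kappa}$ its $\kappa$-H\"older constant. As in \cite{Oi26}, put
\[
\|f\|_{\BL^\kappa}=\|f\|_M+\|f\|_{\Lip^\kappa},\qquad
d_{\BL^\kappa}(\mu,\nu)=\sup_{\|f\|_{\BL^\kappa}\le1}\Big|\int f\,d(\mu-\nu)\Big|.
\]
Let compact spaces $(F_n,R_n,\mu_n)$ converge to $(F,R,\mu)$ inside $M$. Let $h$ be the sum of $d_{\BL^\kappa}(\mu,\mu_n)$, the $\kappa$-th power of the Hausdorff distance between $F$ and $F_n$, and the distances between the points being compared. Theorems 1.2 and 1.3 of \cite{Oi26} bound the errors of the semigroup and of the heat kernel by $h^E$, in some cases with a logarithmic factor. They require $\kappa\ge1/2$ and two-sided polynomial volume bounds. The better exponents also need a lower resistance estimate, or locality and uniform perfectness. In every case $E<2/7$. We show that $E=1$ holds without any of these conditions.

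We begin with the compact case. Let $(F,R,\mu)$ and $(\wt F,\wt R,\wt\mu)$ be compact resistance metric spaces with finite Borel measures of full support, isometrically embedded in a metric space $(M,d)$. We write $X$, $P_t$ and $p$ for the process, semigroup and heat kernel of the first space, and add a tilde for the second. Set
\begin{equation}\label{const}
\begin{gathered}
D=\diam(F\cup\wt F),\qquad m=\mu(F)\vee\wt\mu(\wt F),\qquad
N_t=\frac Dt+\frac1{\mu(F)\wedge\wt\mu(\wt F)},\\
\ell_t=\sqrt{\log(e+mD/t)},\qquad L_t=\frac{\ell_t}t,\qquad K_t=\ell_t^3N_t\Big(N_t+\frac1t\Big).
\end{gathered}
\end{equation}
Unless stated otherwise, $a\lesssim b$ means $a\le Cb$ with a universal constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\begin{thm}\label{sg}
For all $t>0$, $\kappa\in(0,1]$, $x\in F$, $\wt x\in\wt F$ and $f:M\to\R$ with $\|f\|_{\BL^\kappa}<\infty$,
\[
|P_tf(x)-\wt P_tf(\wt x)|\lesssim m\|f\|_{\BL^\kappa}\big\{L_t\,d(x,\wt x)+K_t\,d_{\BL^\kappa}(\mu,\wt\mu)\big\}.
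\]
\end{thm}

\begin{thm}\label{hk}
For all $t>0$, $x,y\in F$ and $\wt x,\wt y\in\wt F$,
\[
|p(t,x,y)-\wt p(t,\wt x,\wt y)|\lesssim L_t\big\{d(x,\wt x)+d(y,\wt y)\big\}+K_t\,d_{\BL^1}(\mu,\wt\mu).
\]
\end{thm}

\begin{rmk}
Along a convergent sequence, $D$, the masses and their inverses are bounded. Also $d_{\BL^1}\le3d_{\BL^\kappa}$. Both errors are therefore $O(h)$. The constant is $O(t^{-2}\log^{3/2}(e/t))$ for $t\le1$, and is bounded for $t\ge1$. Interpolation with the trivial bounds $2\|f\|_M$ and $N_t$ recovers \cite[Theorems 1.2 and 1.3]{Oi26}, including their dependence on $t$.
\end{rmk}

The next proposition shows that these estimates are sharp, except possibly for the power of $\ell_t$ in $K_t$. We do not know the best such power.

\begin{prp}\label{opt}\quad
\begin{itemize}
\item[(i)] For every $(F,R,\mu)$ with at least two points and every $t>0$, the exponent $1$ of the distance between the measures in Theorems \ref{sg} and \ref{hk} cannot be increased.
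\item[(ii)] Neither theorem holds with $K_t$ replaced by $o(t^{-2})$ as $t\to0$, even if $D\le7$ and both masses lie in $[3,4]$.
\item[(iii)] In Theorem \ref{hk}, $L_t$ cannot be replaced by $o(\ell_t)/t$ as $\ell_t\to\infty$.
\end{itemize}
\end{prp}

We turn to the non-compact case. Now let $F,\wt F\subseteq M$ be recurrent resistance metric spaces whose closed bounded sets are compact, with Radon measures $\mu,\wt\mu$ of full support. We write $\sigma_A$ for the hitting time of $A$.

\begin{thm}\label{nc}
Let $G\subseteq F$ and $\wt G\subseteq\wt F$ be bounded open sets, and let $x,y\in G$ and $\wt x,\wt y\in\wt G$. Let $\mu^G$ and $\wt\mu^{\wt G}$ be the restrictions of the measures to the closures of $G$ and $\wt G$. Define the constants \eqref{const} from these two compact spaces, and put $\Psi_t=P_x(\sigma_{F\setminus G}\le t)\vee\wt P_{\wt x}(\sigma_{\wt F\setminus\wt G}\le t)$. Then, for all $t>0$ and $\kappa\in(0,1]$,
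\begin{align*}
|P_tf(x)-\wt P_tf(\wt x)|&\lesssim\|f\|_{\BL^\kappa}\big\{\Psi_t+mL_t\,d(x,\wt x)+mK_t\,d_{\BL^\kappa}(\mu^G,\wt\mu^{\wt G})\big\},\\
|p(t,x,y)-\wt p(t,\wt x,\wt y)|&\lesssim N_t\Psi_{2t}\log\frac e{\Psi_{2t}}+L_t\big\{d(x,\wt x)+d(y,\wt y)\big\}+K_t\,d_{\BL^1}(\mu^G,\wt\mu^{\wt G}).
\end{align*}
\end{thm}

For balls, the first inequality has the form of \cite[Theorem 1.9]{Oi26}. The exponent is now $1$, and Assumption 1.8 of that paper is not needed. No general non-compact heat kernel estimate is given in \cite{Oi26}. Under a polynomial tail bound, the truncation can be removed.

\begin{thm}\label{weighted}
Fix $o\in M$, $A,b\ge1$ and $t>0$. Write $|z|=d(o,z)$ and $w(z)=(1+|z|)^{-b}$. Suppose that $x\in F$ and $\mu$ satisfy
\[
|x|\le A,\quad \mu(|\cdot|\le A)\ge A^{-1},\quad\int w\,d\mu\le A,\quad
P_x\Big(\sup_{s\le2t}|X_s|\ge r\Big)\le\frac A{(1+r)^{4b}}\quad(r\ge0),
\]
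and that $\wt y\in\wt F$ and $\wt\mu$ satisfy the same conditions. Then, for all $y\in F$ and $\wt x\in\wt F$,
\[
|p(t,x,y)-\wt p(t,\wt x,\wt y)|\le C(A,b,t)\big\{d(x,\wt x)+d(y,\wt y)+d_{\BL^1}(w\mu,w\wt\mu)\big\}.
\]
\end{thm}

Our starting point is Kigami's formula for the Green function in terms of the resistance metric. Croydon \cite{Cr18} used it to compare different spaces inside $M$, and \cite{Oi26} follows that idea. The exponent is lost in \cite{Oi26} when test functions are smoothed in order to pass from resolvents to semigroups. We avoid this step. We extend the time integral of each heat kernel to $M$ as a potential of the kernel $d$. Since $d$ is symmetric, Green's reciprocity law holds between the two spaces. It yields an exact formula of Duhamel type (Theorem \ref{exact}), in which the error is the integral of one Lipschitz function against $\wt\mu-\mu$.

We apply this formula to the two main examples of \cite{Oi26}.
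\begin{itemize}
\item On the Sierpinski gasket, the heat kernel error at the vertices of the $n$-th graph has order $5^{-n}$ (Theorem \ref{gasket}). The bound in \cite{Oi26} is about $(3/5)^{0.087n}$, and the operator norm bound in \cite{PS18} has order $5^{-n/2}$.
\item For the Bouchaud trap model with tail index $\alpha>1$, put $\gamma=(1-\frac1\alpha)\wedge\frac12$. The first rates are due to Andres, Croydon and Kumagai \cite{ACK24}, for $\alpha>2$. In \cite{Oi26} the quenched Berry--Esseen and local limit errors are shown to be $O(n^{-2\gamma/11+\ep})$ and $O(n^{-4\gamma/33+\ep})$. We show that both have mean of exact order $n^{-\gamma}$, with an extra factor $\sqrt{\log n}$ if $\alpha=2$ (Theorem \ref{btm}).
\end{itemize}

Section \ref{pre} collects known facts. Section \ref{cont} constructs and estimates the potentials, and Section \ref{comp} proves the comparison formula. The compact case is completed in Section \ref{est} and the non-compact case in Section \ref{noncpt}. The examples are in Section \ref{ex}.

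\section{Preliminaries}\label{pre}

\subsection{Bounded Lipschitz metric}
We have $\|fg\|_{\BL^\kappa}\le\|f\|_{\BL^\kappa}\|g\|_{\BL^\kappa}$ and $\|f\|_{\BL^\kappa}\le3\|f\|_{\BL^1}$. By McShane's theorem \cite{MS34}, a function on a subset of $M$ extends to $M$ with the same $\BL^\kappa$ norm. Hence $d_{\BL^\kappa}(\mu,\wt\mu)$ is unchanged if $M$ is replaced by $F\cup\wt F$. In the compact case we assume from now on that $M=F\cup\wt F$.

\subsection{Resistance forms}
Let $(\E,\F)$ be the resistance form of $(F,R)$, and write $\E(u)=\E(u,u)$. We use the following facts from \cite[Chapters 3, 4, 9 and 10]{Kig12}.
\begin{itemize}
\item For $u\in\F$ we have $|u(y)-u(z)|^2\le R(y,z)\E(u)$.
\item For $o,y\in F$, the function $g_o(y,\cdot)=\frac12\{R(o,y)+R(o,\cdot)-R(y,\cdot)\}$ belongs to $\F$, and
\begin{equation}\label{green}
\E(u,g_o(y,\cdot))=u(y)-u(o),\qquad u\in\F.
\end{equation}
\item The heat kernel is symmetric and jointly continuous. If $0<\mu(H)<\infty$ and $x\in H$, then
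\begin{equation}\label{diag}
p(t,x,x)\le2t^{-1}\diam H+\sqrt2\,\mu(H)^{-1}.
\end{equation}
\item If $F$ is compact, then $\F$ is the domain of the Dirichlet form. There is an orthonormal basis $(\varphi_j)_{j\ge0}$ of $L^2(\mu)$ consisting of eigenfunctions, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$, and $p(t,x,y)=\sum_je^{-\lambda_jt}\varphi_j(x)\varphi_j(y)$.
\end{itemize}
We abbreviate $p(t,x,\cdot)$ to $p^{t,x}$.

\subsection{Analyticity in time}
We shall bound time derivatives with two tools. The first is due to Liskevich and Perelmuter.

\begin{thm}[{\cite[Corollary 3.2]{LP95}; see also \cite[Theorem 1]{HKV16}}]\label{LP}
Let $1<q<\infty$. A symmetric sub-Markovian semigroup extends to a holomorphic semigroup of contractions on $L^q$ in the sector $|\arg\zeta|<\arccos|1-2/q|$.
\end{thm}

The second is a form of the classical two-constants theorem. A proof is in Appendix \ref{app}.

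\begin{lem}\label{two}
Let $\phi$ be holomorphic on the disc $|\zeta-s|<s/2$. Suppose that $|\phi|\le B$ on the disc and $|\phi|\le a$ at its real points, where $a>0$. Then $|\phi^{(k)}(s)|\lesssim s^{-k}a\log^k(e+B/a)$ for $k\le3$.
\end{lem}

\section{Continuity of heat kernels and potentials}\label{cont}

In Sections \ref{cont}--\ref{est} both spaces are compact. The goal of this section is Proposition \ref{pot}, which extends the integrated heat kernel from $F$ to $M$.

\begin{dfn}
Let $\nu$ be a finite signed measure on $M$ with $\nu(M)=0$, and let $\|\nu\|$ be its total variation. A \emph{potential with charge $\nu$} is a function on $M$ of the form $u=c-\frac12\int d(\cdot,z)\,\nu(dz)$ with $c\in\R$.
\end{dfn}

If $u$ and $\wt u$ are potentials with charges $\nu$ and $\wt\nu$, then
\begin{equation}\label{recip}
\|u\|_{\Lip^1}\le\tfrac12\|\nu\|,\qquad\int u\,d\wt\nu=\int\wt u\,d\nu.
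\end{equation}
The inequality follows from the triangle inequality. The two integrals both equal $-\frac12\iint d(y,z)\,\nu(dy)\wt\nu(dz)$.

Given $t>0$, we call $(k,s)$ \emph{admissible} if $k=0$ and $0<s\le t$, or if $k\in\{1,2,3\}$ and $t/2\le s\le t$.

\begin{prp}\label{pot}
For $x\in F$ and $s>0$, the function $\int_0^sp^{a,x}\,da$ on $F$ extends to a potential $U_s^x$ on $M$ with charge $\nu_s^x=\delta_x-p^{s,x}\mu$. The map $s\mapsto U_s^x$ is smooth on $(0,\infty)$ in the $\BL^1$ norm, and $\partial_s^kU_s^x$ is a potential with charge $\partial_s^k\nu_s^x$. For admissible $(k,s)$,
\begin{equation}\label{potbd}
\|\partial_s^kU_s^x\|_{\Lip^1}\le\|\partial_s^k\nu_s^x\|\lesssim L_t^k,\qquad\|\partial_s^kU_s^x\|_M\lesssim tN_tL_t^k.
\end{equation}
\end{prp}

We need two lemmas. The first restates Kigami's formula \eqref{green}.

\begin{lem}\label{rep}
Suppose that $u\in\F$ satisfies $\E(u,v)=\int v\,d\nu$ for all $v\in\F$, where $\nu$ is a finite signed measure on $F$. Then $u$ is the restriction to $F$ of a unique potential with charge $\nu$.
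\end{lem}
\begin{proof}
Taking $v=1$ gives $\nu(F)=0$. Taking $v=g_o(y,\cdot)$ then gives
\[
u(y)=u(o)+\frac12\int\{R(o,z)-R(y,z)\}\,\nu(dz).\qedhere
\]
\end{proof}

\begin{lem}\label{L1}
For $x,y\in F$, $t>0$ and $k\le3$,
\[
\sum_{j\ge1}\frac{\varphi_j(x)^2}{\lambda_j}\le D,\qquad|\partial_t^kp(t,x,y)|\lesssim t^{-k}N_t,\qquad\|\partial_t^kp^{t,x}\|_{L^1(\mu)}\lesssim L_t^k.
\]
\end{lem}
\begin{proof}
The function $u=\sum_{j=1}^J\lambda_j^{-1}\varphi_j(x)\varphi_j$ has mean zero, so $u(x)^2\le D\E(u)$. Both $u(x)$ and $\E(u)$ equal $\sum_{j=1}^J\varphi_j(x)^2/\lambda_j$. This proves the first claim. The second follows from the Cauchy--Schwarz inequality and $\lambda^{k+1}e^{-\lambda t}\lesssim t^{-k-1}$. In the same way, $t\mapsto p^{t,x}$ is smooth in the supremum norm, and
\[
\mu(F)p(t,x,x)\le1+mD/t\le\exp(\ell_t^2).
\]

For the third claim, define $q\in(1,2]$ by $1-1/q=1/(2\ell_t^2)$. The angle $\vartheta$ in Theorem \ref{LP} satisfies $\cos\vartheta=1-\ell_t^{-2}$, so $\sin\vartheta\ge1/\ell_t$. The sector therefore contains the disc $|\zeta-t/2|<t/(2\ell_t)$. We have $\|p^{t/2,x}\|_1=1$ and $\|p^{t/2,x}\|_2^2=p(t,x,x)$. On the disc, H\"older's inequality gives
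\[
\|P_\zeta p^{t/2,x}\|_1\le\mu(F)^{1-1/q}\|p^{t/2,x}\|_q\le\{\mu(F)p(t,x,x)\}^{1-1/q}\le e^{1/2}.
\]
Cauchy's estimate at $\zeta=t/2$ yields $\|\partial_t^kp^{t,x}\|_1\le e^{1/2}k!\,(2L_t)^k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pot}]
On $F$ we have
\[
\int_0^sp^{a,x}\,da=\frac s{\mu(F)}+\sum_{j\ge1}\frac{1-e^{-\lambda_js}}{\lambda_j}\varphi_j(x)\varphi_j.
\]
By Lemma \ref{L1}, the series converges in energy, and hence uniformly. The eigenfunction expansion of any $v\in\F$ converges in the same two senses. So the $\E$-product of the displayed function with $v$ is $v(x)-P_sv(x)=\int v\,d\nu_s^x$. Lemma \ref{rep} gives the extension
\[
U_s^x(y)=U_s^x(x)+\frac12\int\{d(x,z)-d(y,z)\}\,\nu_s^x(dz),\qquad y\in M.
\]
Smoothness in $s$ follows from this formula. The first bound in \eqref{potbd} follows from \eqref{recip}, from $\|\nu_s^x\|\le2$, and from Lemma \ref{L1}, since $L_s\lesssim L_t$ for $s\ge t/2$. Finally, $0\le U_s^x(x)\le s/\mu(F)+D$, and $|\partial_s^kU_s^x(x)|\lesssim t^{1-k}N_t$ for $k\ge1$. The second bound in \eqref{potbd} now follows from $\|u\|_M\le|u(x)|+D\|u\|_{\Lip^1}$ and $D\le tN_t$.
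\end{proof}

\section{A comparison formula}\label{comp}

Fix $x\in F$ and $\wt y\in\wt F$. Let $U_s=U_s^x$, and let $\wt U_s=\wt U_s^{\wt y}$ be the corresponding potential for $\wt F$. Thus $\partial_tU_t$ extends $p^{t,x}$ to $M$, and $\partial_t\wt U_t$ extends $\wt p^{\,t,\wt y}$. The estimates in the rest of the paper come from the following identity.

\begin{thm}\label{exact}
For every $t>0$,
\begin{equation}\label{id}
\partial_tU_t(\wt y)-\partial_t\wt U_t(x)=\int_MQ_t\,d(\wt\mu-\mu),
\end{equation}
where, with $\partial$ denoting the derivative in the time variable,
\begin{equation}\label{Q}
Q_t=\sum_{k=0}^2\partial^kU_{t/2}\,\partial^{2-k}\wt U_{t/2}+\int_0^{t/2}\big(U_s\,\partial^3\wt U_{t-s}+\wt U_s\,\partial^3U_{t-s}\big)\,ds.
\end{equation}
\end{thm}

\begin{proof}
Apply \eqref{recip} to $U_s$ and $\wt U_r$. For all $s,r>0$ we get
\[
U_s(\wt y)-\int U_s\,\wt p^{\,r,\wt y}\,d\wt\mu=\wt U_r(x)-\int\wt U_r\,p^{s,x}\,d\mu.
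\]
Integrate over the triangle $\{s,r>0:s+r<t\}$. On $\wt F$ we have $\int_0^{t-s}\wt p^{\,r,\wt y}\,dr=\wt U_{t-s}$, and on $F$ we have $\int_0^{t-r}p^{s,x}\,ds=U_{t-r}$. So the same function $W_t=\int_0^tU_s\wt U_{t-s}\,ds$ appears on both sides, and
\begin{equation}\label{int}
\int_0^t(t-s)\{U_s(\wt y)-\wt U_s(x)\}\,ds=\int W_t\,d(\wt\mu-\mu).
\end{equation}
Fubini's theorem applies because the potentials are bounded for $s,r\le t$.

The third derivative of the left side of \eqref{int} is the left side of \eqref{id}. For the right side, fix $a\in(0,t)$ and write
\[
W_t=\int_0^aU_s\wt U_{t-s}\,ds+\int_0^{t-a}U_{t-s}\wt U_s\,ds.
\]
The factors depending on $t$ are now evaluated at times bounded away from $0$. Hence $W_t$ is smooth in the supremum norm, and
\[
\partial_t^3W_t=\sum_{k=0}^2\partial^kU_a\,\partial^{2-k}\wt U_{t-a}+\int_0^aU_s\,\partial^3\wt U_{t-s}\,ds+\int_0^{t-a}\wt U_s\,\partial^3U_{t-s}\,ds.
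\]
For $a=t/2$ this is $Q_t$.
\end{proof}

\section{Estimates for semigroups and heat kernels}\label{est}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorems \ref{sg} and \ref{hk}]
Only admissible pairs occur in \eqref{Q}. Since $L_t^2\le tL_t^3=\ell_t^3t^{-2}$, the bounds \eqref{potbd} give
\[
\|Q_t\|_M\lesssim\ell_t^3t^{-2}(tN_t)^2,\qquad\|Q_t\|_{\Lip^1}\lesssim\ell_t^3t^{-2}\,tN_t.
\]
That is, $\|Q_t\|_{\BL^1}\lesssim K_t$. Also $\partial_t\wt U_t(\wt x)=\wt p(t,\wt x,\wt y)$ and $\|\partial_t\wt U_t\|_{\Lip^1}\lesssim L_t$. So \eqref{id} implies
\begin{equation}\label{key}
\sup_{\wt y\in\wt F}|\partial_tU_t^x(\wt y)-\wt p(t,\wt x,\wt y)|\lesssim L_t\,d(x,\wt x)+K_t\,d_{\BL^1}(\mu,\wt\mu).
\end{equation}
As $|p(t,x,y)-\partial_tU_t^x(\wt y)|\lesssim L_t\,d(y,\wt y)$, Theorem \ref{hk} follows.

For Theorem \ref{sg}, write
\begin{equation}\label{split}
P_tf(x)-\wt P_tf(\wt x)=\int f\,\partial_tU_t^x\,d(\mu-\wt\mu)+\int f\,\big(\partial_tU_t^x-\wt p^{\,t,\wt x}\big)\,d\wt\mu.
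\end{equation}
The second term is at most $m\|f\|_M$ times the left side of \eqref{key}. By \eqref{potbd} and $mN_t\ge1$, we have $\|\partial_tU_t^x\|_{\BL^\kappa}\lesssim\ell_t(N_t+t^{-1})\le mK_t$. So the first term is $\lesssim mK_t\|f\|_{\BL^\kappa}d_{\BL^\kappa}(\mu,\wt\mu)$.
\end{proof}

\subsection{Optimality}

On a finite network with conductances $c_{yz}$, the process jumps from $y$ to $z$ at rate $c_{yz}/\mu(\{y\})$.

\begin{proof}[Proof of Proposition \ref{opt}(i)]
Take $\wt F=F$ and $\wt\mu=(1+\ep)\mu$, so that $d_{\BL^\kappa}(\mu,\wt\mu)=\ep\mu(F)$. The eigenfunction $\varphi_1$ is Lipschitz by Lemma \ref{rep}. We have
\[
\wt P_t\varphi_1-P_t\varphi_1=\big(e^{-\lambda_1t/(1+\ep)}-e^{-\lambda_1t}\big)\varphi_1,\qquad\int(p^{t,x}-\wt p^{\,t,x})\,d\mu=\frac\ep{1+\ep}.
\]
Both errors are therefore of order at least $\ep$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $k\ge9$. The network $F$ consists of vertices $x,z_1,z_2,o$ and two sets $A_1,A_2$ of $k$ vertices each. Join $x$ to $z_1$ and $z_2$ with conductance $1$. Join each point of $A_i$ to $z_i$ with conductance $1/k$, and to $o$ with conductance $1$. Give mass $1$ to $o$, mass $2/k$ to $z_2$, and mass $1/k$ to every other vertex. Let $\wt F$ be the same network with $z_1,z_2$ replaced by new points $\wt z_1,\wt z_2$, of masses $2/k$ and $1/k$ respectively.

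We have $R(z_i,o)\le2$, $\diam F\le6$ and $r:=R(z_1,z_2)\ge1/2$. For $y\in A_j$, harmonicity at $y$ gives $g_o(z_i,y)=g_o(z_i,z_j)/(k+1)\in[0,2/k]$. By the formula for $g_o$ and the symmetry of the network,
\[
|R(z_1,y)-R(z_2,y)|\le\ep:=4/k<r,\qquad y\in F\cap\wt F.
\]
We can therefore extend $R$ and $\wt R$ to a metric on $F\cup\wt F$ by setting $d(z_1,\wt z_2)=d(z_2,\wt z_1)=\ep$ and $d(z_i,\wt z_i)=r-\ep$. Indeed, any three of these four points form a triangle with sides $r,\ep,r-\ep$. For triangles with a vertex $y\in F\cap\wt F$, use the last display and its consequence $r-\ep\le2R(z_i,y)$. In this metric $d_{\BL^1}(\mu,\wt\mu)\le12/k^2$.

Let $f=1_{A_1}-1_{A_2}$. Each point of $A_1\cup A_2$ is at distance at least $1/2$ from all other points, so $\|f\|_{\BL^1}\le5$. Collapsing each $A_i$ to a point turns $(X_{s/k})_{s\ge0}$ into a six-state Markov chain with rates at most $1$. The rates from $x$ to $z_i$ are $1$. The rates from $z_1$ to $A_1$ and from $z_2$ to $A_2$ are $1$ and $1/2$. Hence $P_{s/k}f(x)=s^2/4+O(s^3)$, uniformly in $k$. By symmetry, $\wt P_{s/k}f(x)=-P_{s/k}f(x)$.

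Fix a small $s$ and put $t=s/k$. As $k\to\infty$, the semigroup error stays bounded below, while $d_{\BL^1}(\mu,\wt\mu)=O(t^2)$. The two measures agree on $A_1\cup A_2$, which has mass $2$. So $\max_{y\in A_1\cup A_2}|p(t,x,y)-\wt p(t,x,y)|$ is bounded below as well.
\end{proof}

\begin{proof}[Proof of (iii)]
Let both spaces be the path $\{0,\dots,2k\}$, with mass $2^j$ at $j$ and conductance $2^j$ between $j$ and $j+1$. The process jumps right at rate $1$ and left at rate $1/2$. Until it hits $2k$, it is a random walk with drift $1/2$ minus its running minimum, and this minimum is tight. By the central limit theorem, $P_0(X_t>k)$ increases by at least some $c>0$ between $t=2k$ and $t=2k+\sqrt k$, for all large $k$. At some $t$ in this interval we therefore have
\[
\frac{p(t,0,k)-p(t,0,k+1)}{R(k,k+1)}=\frac d{dt}P_0(X_t>k)\ge\frac c{\sqrt k}.
\]
Since $D\asymp1$ and $m\asymp4^k$, we have $\ell_t\asymp\sqrt k$ and $L_t\asymp1/\sqrt k$.
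\end{proof}

\section{Non-compact case}\label{noncpt}

In this section we prove Theorems \ref{nc} and \ref{weighted}. Let $G\subseteq F$ be a non-empty bounded open set, and let $X^G$ be the time change of $X$ by the clock $\int_0^s1_{\overline G}(X_a)\,da$. By recurrence, $X^G$ is the process associated with the compact space $(\overline G,R,\mu^G)$; see \cite[Theorem 2.5 and Lemma 2.6]{CHK17}. Denote its heat kernel by $p^G$. Fix $t>0$. For a compact set $H$ with $\mu(H)>0$, put $N(H)=t^{-1}\diam H+\mu(H)^{-1}$.

\begin{lem}\label{occ}
Let $H$ be as above and $x,y\in H$.
\begin{itemize}
\item[(i)] If $f\ge0$ is bounded and vanishes off $H$, then $\sup_{z\in F}E_z\int_0^{2t}f(X_s)\,ds\le e^2tN(H)\|f\|_1$.
\item[(ii)] For $f\in L^2(\mu)$, the functions $P_\zeta f(x)$ and $p(\zeta,x,y)$ extend holomorphically to $\operatorname{Re}\zeta>t/4$. There $|P_\zeta f(x)|\lesssim N(H)^{1/2}\|f\|_2$ and $|p(\zeta,x,y)|\lesssim N(H)$.
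\end{itemize}
\end{lem}
\begin{proof}
The resolvent $u(z)=E_z\int_0^\infty e^{-s/t}f(X_s)\,ds$ satisfies $\E(u)+t^{-1}\|u\|_2^2=\int fu\,d\mu$. Comparing $u$ with its average over $H$ gives
\[
\|u\|_H^2\le\Big(\sqrt{\E(u)\diam H}+\mu(H)^{-1/2}\|u\|_2\Big)^2\le tN(H)\int fu\,d\mu\le tN(H)\|u\|_H\|f\|_1.
\]
By the strong Markov property at $\sigma_H$, we have $u\le\|u\|_H$ on $F$. This proves (i). For (ii), use $P_\zeta f(x)=(P_{\zeta-t/8}f,p^{t/8,x})$ and $p(\zeta,x,y)=(P_{\zeta-t/4}p^{t/8,x},p^{t/8,y})$, together with \eqref{diag}.
\end{proof}

\begin{lem}\label{trunc}
Let $x,y\in G$ and $\ep=P_x(\sigma_{F\setminus G}\le2t)$. Then $|p(t,x,y)-p^G(t,x,y)|\lesssim N(\overline G)\,\ep\log(e/\ep)$, where the right side is $0$ if $\ep=0$.
\end{lem}
\begin{proof}
Put $\sigma=\sigma_{F\setminus G}$ and $\phi_y(\zeta)=\int_t^\zeta\{p(a,x,y)-p^G(a,x,y)\}\,da$. By Lemma \ref{occ}(ii), applied to both spaces, $|\phi_y|\lesssim tN(\overline G)$ on the disc $|\zeta-t|<t/2$.

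The processes $X$ and $X^G$ agree before $\sigma$. After $\sigma$, the process $X^G$ starts afresh from the next position of $X$ in $\overline G$. Let $f\ge0$ be bounded and vanish off $\overline G$, and let $s$ be a real point of the disc. The strong Markov property and Lemma \ref{occ}(i), applied to both spaces, give
\[
\Big|\int f(y)\phi_y(s)\,\mu(dy)\Big|\le E_x\Big[\int_\sigma^{\sigma+2t}\{f(X_a)+f(X_a^G)\}\,da;\ \sigma\le2t\Big]\lesssim\ep\,tN(\overline G)\|f\|_1.
\]
By continuity in $y$, $|\phi_y(s)|\lesssim\ep\,tN(\overline G)$ for every $y\in G$. Now apply Lemma \ref{two} with $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nc}]
We have $|E_xf(X_t)-E_xf(X_t^G)|\le2\|f\|_M\Psi_t$, and likewise for $\wt X$. Lemma \ref{trunc} controls the corresponding heat kernel errors. It remains to apply Theorems \ref{sg} and \ref{hk} to the two compact spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
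In this proof, constants depend only on $A$, $b$ and $t$. Let $G=\{z\in F:|z|<r\}$ with $r>A$, and define $\wt G$ similarly. The restricted spaces satisfy the hypotheses, because $\sup_{s\le2t}|X_s^G|\le\sup_{s\le2t}|X_s|$. As $r\to\infty$, Lemma \ref{trunc} shows that $p^G(t,x,y)\to p(t,x,y)$, and $w\mu^G\to w\mu$ in total variation. The same holds for $\wt F$, with $\wt y$ as starting point. So we may assume that both spaces are compact.

We first show that, for admissible $(k,s)$,
\begin{equation}\label{wbd}
\|\partial_s^kU_s^x\|_{\Lip^1}\le C,\qquad|\partial_s^kU_s^x|\le Cw^2\quad\text{on }F.
\end{equation}
The first bound is clear for $k=0$. Let $|f|\le1$ vanish off $\{j\le|\cdot|<j+1\}$. Then $|P_af(x)|\le A(1+j)^{-4b}$ for $a\le2t$, and $\|f\|_2^2\le A(2+j)^b$. For $k\ge1$, Lemmas \ref{occ}(ii) and \ref{two} give $|\partial_s^kP_sf(x)|\lesssim(1+j)^{-4b}\log^3(2+j)$. Taking the supremum over $f$ and summing over $j$ gives $\|\partial_s^k\nu_s^x\|\lesssim1$.

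For the second bound, fix $z\in F$ and let $H=\{z'\in F:|z'|\le|z|+A\}$, so that $N(H)\lesssim1+|z|$. The process started at $x$ reaches the closed unit ball around $z$ by time $2t$ with probability $\lesssim w(z)^4$. Apply the strong Markov property and Lemma \ref{occ}(i) to functions supported in this ball. Since $U_a^x$ is continuous, we obtain $0\le U_a^x(z)\lesssim(1+|z|)w(z)^4$ for $a\le2t$. By Lemma \ref{occ}(ii), $|U_\zeta^x(z)|\lesssim1+|z|$ on the disc $|\zeta-s|<s/2$ when $t/2\le s\le t$. Lemma \ref{two} now gives
\[
|\partial_s^kU_s^x(z)|\lesssim(1+|z|)w(z)^4\log^3(2+|z|)\lesssim w(z)^2.
\]
This proves \eqref{wbd}. The same bounds hold for $\wt U_s^{\wt y}$, with $\wt F$ in place of $F$.

Next let $u$ and $v$ be $C$-Lipschitz on $M$, with $|u|\le Cw^2$ on $F$ and $|v|\le Cw^2$ on $\wt F$. Put $\delta=d_{\BL^1}(w\mu,w\wt\mu)$. We claim that
\begin{equation}\label{prod}
\Big|\int uv\,d(\wt\mu-\mu)\Big|\lesssim\delta.
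\end{equation}
Let $u_0$ and $v_0$ be the truncations of $u$ and $v$ at $\pm Cw^2$. They are Lipschitz, with $u=u_0$ on $F$ and $v=v_0$ on $\wt F$. On $F\cup\wt F$ we thus have
\[
uv=u_0v_0+(u-u_0)v_0+u_0(v-v_0).
\]
Since $\log w$ is $b$-Lipschitz and $|u_0|,|v_0|\le Cw^2$, we have $\|u_0v_0/w\|_{\BL^1}\lesssim1$. This handles the first term. The second is bounded in absolute value by a constant times $\chi w$, where $\chi=d(\cdot,F)\,w$. Here $\chi$ vanishes on $F$, and $\|\chi\|_{\BL^1}\lesssim1$ because $d(z,F)\le|z|+A$. Hence $\int\chi w\,d(\wt\mu+\mu)=\int\chi w\,d(\wt\mu-\mu)\lesssim\delta$. The third term is symmetric to the second, and \eqref{prod} follows.

Applying \eqref{prod} to each product in \eqref{Q} gives $|\partial_tU_t^x(\wt y)-\partial_t\wt U_t^{\wt y}(x)|\lesssim\delta$. The Lipschitz bounds in \eqref{wbd} let us replace the arguments $\wt y$ and $x$ by $y$ and $\wt x$, at a cost $\lesssim d(y,\wt y)+d(x,\wt x)$.
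\end{proof}

\section{Examples}\label{ex}

\subsection{Sierpinski gasket}

Let $(F,R,\mu)$ be the Sierpinski gasket with its standard resistance metric and self-similar probability measure. Let $F_I$, $I\in\{1,2,3\}^n$, be its $n$-cells. Let $V_I$ be the set of corners of $F_I$, and $V_n=\bigcup_IV_I$. The graph on $V_n$ with conductances $(5/3)^n$ has resistance metric $R|_{V_n\times V_n}$. Equip it with $\mu_n=3^{-n-1}\sum_I\sum_{a\in V_I}\delta_a$, and write $P_t^n$ and $p_n$ for its semigroup and heat kernel. Fix $0<T_1<T_2$. In this subsection, constants may depend on $T_1$ and $T_2$.

\begin{thm}\label{gasket}
For $t\ge T_1$, $x,y\in F$, $x_n,y_n\in V_n$ and $f\in C(F)$,
\begin{align*}
|p(t,x,y)-p_n(t,x_n,y_n)|&\lesssim5^{-n}+R(x,x_n)+R(y,y_n),\\
|P_tf(x)-P_t^nf(x_n)|&\lesssim\|f\|_F\{5^{-n}+R(x,x_n)\}+\max_I\osc_{F_I}f.
\end{align*}
Moreover, $\max_{t\in\{T_1,T_2\}}\max_{x,y\in V_n}|p(t,x,y)-p_n(t,x,y)|\asymp5^{-n}$ for all large $n$.
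\end{thm}

Theorem \ref{hk} alone gives the rate $(3/5)^n$. The further gain comes from the product structure of $Q_t$. Put
\[
e_I(f)=\frac13\sum_{a\in V_I}f(a)-3^n\int_{F_I}f\,d\mu,\qquad\text{so that}\qquad\int f\,d(\mu_n-\mu)=3^{-n}\sum_Ie_I(f).
\]
We use the following standard facts \cite{Kig01,St06}. First, $\diam F_I\lesssim(3/5)^n$. Second, $\sum_I(\osc_{V_I}u)^2\le(3/5)^n\E(u)$ for $u\in\F$. Third, a function $u$ harmonic in $F_I\setminus V_I$ obeys the maximum principle, and $e_I(u)=0$ by symmetry.

\begin{lem}\label{quad}
If $u$ and $v$ are potentials on $F$ with charges $\nu$ and $\eta$, then
\[
3^{-n}\sum_I|e_I(uv)|\lesssim5^{-n}(\|u\|_F+\|\nu\|)(\|v\|_F+\|\eta\|).
\]
\end{lem}
\begin{proof}
Fix $o\in V_0$. Then $u=u(o)+\int g_o(z,\cdot)\,\nu(dz)$, and similarly for $v$. By bilinearity, we may assume that each of $u$ and $v$ is either $1$ or of the form $g_o(z,\cdot)$. These functions are $1$-Lipschitz, have bounded supremum norm and energy, and are harmonic off $\{o,z\}$.

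At most four cells contain one of the two poles $z$. Each contributes $\lesssim3^{-n}(3/5)^n=5^{-n}$. In every other cell both functions are harmonic, so for $a\in V_I$,
\[
|e_I(uv)|=\big|e_I\big((u-u(a))(v-v(a))\big)\big|\le2\osc_{V_I}u\cdot\osc_{V_I}v.
\]
By the Cauchy--Schwarz inequality, these cells together contribute at most $2\cdot5^{-n}\sqrt{\E(u)\E(v)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gasket}]
Take $M=F$ and $\wt F=V_n$. By \eqref{potbd}, \eqref{Q} and Lemma \ref{quad},
\[
\Big|\int Q_t\,d(\mu_n-\mu)\Big|\lesssim5^{-n}\ell_t^3t^{-2}(1+t)^2\lesssim5^{-n}.
\]
So \eqref{key} holds with $5^{-n}$ in place of its last term, which gives the heat kernel bound. For the semigroup, use \eqref{split}, the inequality $|e_I(fp^{t,x})|\le\|f\|_F|e_I(p^{t,x})|+2\|p^{t,x}\|_F\osc_{F_I}f$, and Lemma \ref{quad} with $v=1$.

The lower bound uses spectral decimation (\cite{FS92}, \cite[Sections 3.2 and 3.3]{St06}). Let $\xi_1=3$, and let $\xi_{n+1}$ be the smaller root of $\xi(5-\xi)=\xi_n$. There is a Neumann eigenfunction $\varphi$ on $F$, with $\|\varphi\|_{L^2(\mu)}=1$, whose restriction to $V_n$ is an eigenfunction with eigenvalue $\lambda^{(n)}=\frac32\,5^n\xi_n$. Its own eigenvalue is $\lambda=\lim\lambda^{(n)}\in(0,\infty)$. As $\lambda^{(n+1)}-\lambda^{(n)}=\frac32\,5^n\xi_{n+1}^2$, we have $\lambda-\lambda^{(n)}\asymp5^{-n}$.

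By Lemma \ref{rep}, $\varphi$ is a potential. Put $\eta_n=\varphi\cdot(\mu_n-\mu)$ and $b_n=\int\varphi\,d\eta_n$, and let $t\in\{T_1,T_2\}$. Lemma \ref{quad} gives $b_n=O(5^{-n})$ and
\[
\iint p(t,x,y)\,\eta_n(dx)\eta_n(dy)=\int\Big(\int p^{t/2,z}\,d\eta_n\Big)^2\mu(dz)=O(25^{-n}).
\]
Integrate against $\varphi(x)\varphi(y)\mu_n(dx)\mu_n(dy)$. The kernel $p(t,x,y)$ gives $e^{-\lambda t}(1+2b_n)+O(25^{-n})$, and $p_n(t,x,y)$ gives $e^{-\lambda^{(n)}t}(1+b_n)$. Hence
\[
|t(\lambda-\lambda^{(n)})-b_n|\lesssim\max_{x,y\in V_n}|p(t,x,y)-p_n(t,x,y)|+25^{-n}.
\]
For at least one $t\in\{T_1,T_2\}$, the left side is at least $\frac12(T_2-T_1)(\lambda-\lambda^{(n)})$.
\end{proof}

\subsection{One-dimensional Bouchaud trap model}

Let $(\tau_i)_{i\in\Z}$ be i.i.d.\ with $\bP(\tau_0>u)=u^{-\alpha}$ for $u\ge1$, where $\alpha>1$. Equip $n^{-1}\Z$ and $\R$ with the Euclidean metric and the measures
\[
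\mu_n=\frac1n\sum_i\tau_i\delta_{i/n},\qquad\mu=\bE[\tau_0]\,dz.
\]
The process $X^n$ jumps from $i/n$ to each neighbour at rate $n^2/\tau_i$, and $X$ is a Brownian motion with generator $\bE[\tau_0]^{-1}\partial_z^2$. Other conventions differ by a constant time change. Let $p_n$ and $p$ be the heat kernels. Fix $0<T_1<T_2$ and $t_0\in[T_1,T_2]$, and define the quenched errors
\[
H_n=\sup_{t\in[T_1,T_2]}\sup_{z\in\R}\big|p_n(t,0,\lfloor nz\rfloor/n)-p(t,0,z)\big|,\qquad
B_n=\sup_{z\in\R}\big|P_0^n(X_{t_0}^n\le z)-P_0(X_{t_0}\le z)\big|.
\]
In this subsection, constants are deterministic and depend only on $\alpha$, $T_1$ and $T_2$. For $n\ge2$ put
\[
a_n=\begin{cases}n^{1/\alpha-1},&1<\alpha<2,\\ (n^{-1}\log n)^{1/2},&\alpha=2,\\ n^{-1/2},&\alpha>2.\end{cases}
\]

\begin{thm}\label{btm}
Let $Y_n$ be either $H_n$ or $B_n$. Then $\bE[Y_n]\asymp a_n$ for large $n$, and $\liminf_n\bP(Y_n\ge ca_n)\ge1/2$ for some $c>0$. For every $\ep>0$, almost surely $Y_n=O(a_n(\log n)^{1+\ep})$.
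\end{thm}

Let $S_n$ be the right-continuous function with $S_n(0)=0$ and $dS_n=\mu_n-\mu$. Put $\Omega_n=\sup_z|S_n(z)|/(1+|z|)$. The main step is deterministic.

\begin{lem}\label{det}
If $\Omega_n\le1$, then $|p_n(t,0,y)-p(t,0,y)|\lesssim e^{-|y|/8}\Omega_n$ for $t\in[T_1,T_2]$ and $y\in n^{-1}\Z$.
\end{lem}
\begin{proof}
Let $U_s(z)=\int_0^sp(a,0,z)\,da$, and let $\wt U_s$ be the linear interpolation of $\int_0^sp_n(a,y,\cdot)\,da$. The forward equations say that, as distributions,
\[
-\partial_z^2U_s=\delta_0-p^{s,0}\mu,\qquad-\partial_z^2\wt U_s=\wt\nu_s:=\delta_y-p_n^{s,y}\mu_n.
\]
The bounds below are uniform for $s$ in bounded subsets of $(0,\infty)$ if $k=0$, and in compact subsets if $1\le k\le3$.

Since $\tau_i\ge1$, the generator of $X^n$ maps $e^{\pm z}$ to a function bounded above by $2e^{\pm z}$. Hence $E_y^ne^{|X_s^n-y|}\le2e^{2s}$. With $J_j=\{z:j\le|z-y|<j+1\}$, we obtain $P_y^n(X_s^n\in J_j)\lesssim e^{-j}$. Moreover $\mu_n([y-1,y+1])\ge2$, and $\Omega_n\le1$ implies $\mu_n(J_j)\lesssim1+|y|+j$. Apply Lemmas \ref{occ}(ii) and \ref{two} to $P_\zeta^nf(y)$ with $|f|\le1_{J_j}$. This gives
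\[
|\partial_s^k\wt\nu_s|(J_j)\lesssim e^{-j}\{1+j+\log(1+|y|)\}^3\lesssim(1+|y|)e^{-j/2}.
\]
Each lattice point has mass at least $1/n$. So these bounds also show that, for fixed $n$, the function $\partial_s^k\wt U_s$ and its slope vanish at $\pm\infty$. Integrating twice from $\pm\infty$ towards $y$, we get, for almost every $z$,
\[
|\partial_s^k\wt U_s(z)|+|\partial_z\partial_s^k\wt U_s(z)|\lesssim(1+|y|)e^{-|z-y|/2}.
\]
Since $p$ is Gaussian, $U_s$ satisfies the same bound with $y=0$.

Integration by parts now gives the reciprocity law in \eqref{recip} for $U_s$ and $\wt U_r$, as both sides equal $\int\partial_zU_s\,\partial_z\wt U_r\,dz$. The rest of the proof of Theorem \ref{exact} uses only Fubini's theorem and differentiation under the integral sign, which the exponential bounds justify. Therefore
\[
p(t,0,y)-p_n(t,y,0)=\int Q_t\,dS_n=-\int\partial_zQ_t(z)\,S_n(z)\,dz.
\]
By \eqref{Q}, $|\partial_zQ_t(z)|\lesssim(1+|y|)e^{-|z|/2-|z-y|/2}\lesssim e^{-|y|/8}e^{-|z|/4}$. The claim follows.
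\end{proof}

\begin{proof}[Proof of Theorem \ref{btm}]
\emph{Upper bounds.} We first show that $H_n+B_n\lesssim\Omega_n$. If $\Omega_n>1$, this holds because $p_n\lesssim1$ on $[T_1,T_2]$, by \eqref{diag} and $\tau_i\ge1$. Suppose $\Omega_n\le1$. Since $S_n(\frac1n-)=-\bE[\tau_0]/n$, we have $1/n\lesssim\Omega_n$. So Lemma \ref{det} and the Lipschitz continuity of $p^{t,0}$ give $H_n\lesssim\Omega_n$. Lemma \ref{det} and integration by parts also give
\[
B_n\le\int|p_n^{t_0,0}-p^{t_0,0}|\,d\mu_n+\sup_z\Big|\int_{(-\infty,z]}p^{t_0,0}\,dS_n\Big|\lesssim\Omega_n.
\]

Next split each $\tau_i$ at the level $k^{1/\alpha}$, and apply Doob's inequality to the bounded part. For $k\ge2$ this gives
\[
\bE\sup_{|z|\le k}|S_1(z)|\lesssim1+\big(k\,\bE[\tau_0^2;\tau_0\le k^{1/\alpha}]\big)^{1/2}+k\,\bE[\tau_0;\tau_0>k^{1/\alpha}]\lesssim ka_k.
\]
By scaling, $\Omega_n=\sup_z|S_1(z)|/(n+|z|)$. A dyadic decomposition yields $\bE[\Omega_n]\lesssim\sum_{j\ge0}a_{2^jn}\lesssim a_n$. Since $\Omega_n$ decreases in $n$, the almost sure bound follows from Markov's inequality and the Borel--Cantelli lemma along $n=2^j$.

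\emph{Lower bounds.} Put $\beta=\alpha\wedge2$. By the functional limit theorem for i.i.d.\ sums \cite{Sk57}, $S_n/a_n$ converges in law, locally in the Skorokhod topology, to a non-degenerate two-sided strictly $\beta$-stable L\'evy process $Z$.

Let $\delta\in(0,1)$. On $\{\Omega_n\le\delta\}$ we have $\mu_n((0,\delta])\lesssim\delta$. On this event, Lemma \ref{det} and integration by parts give
\[
2B_n\ge\big|P_0^n(X_{t_0}^n\in(0,\delta])-P_0(X_{t_0}\in(0,\delta])\big|\ge p(t_0,0,\delta)|S_n(\delta)|-C\delta\Omega_n.
\]
There are $c_1,C_1>0$, independent of $\delta$, such that for large $n$ each of the events $\{|S_n(\delta)|\ge c_1\delta^{1/\beta}a_n\}$ and $\{\Omega_n\le C_1a_n\}$ has probability at least $3/4$. Since $1/\beta<1$, a small fixed $\delta$ gives $\bP(B_n\ge ca_n)\ge1/2$ for large $n$.

Finally let $\phi(z)=(1-|z|)\vee0$. Then
\[
E_0^n\phi(X_{T_2}^n)-E_0^n\phi(X_{T_1}^n)=\int_{T_1}^{T_2}\{p_n(s,0,1)+p_n(s,0,-1)-2p_n(s,0,0)\}\,ds,
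\]
and the same identity holds for $X$ and $p$. Subtract the two identities and put $\psi=\phi\cdot(p^{T_2,0}-p^{T_1,0})$. On $\{\Omega_n\le1\}$ we obtain $|\int\psi\,dS_n|\lesssim H_n$. Now $a_n^{-1}\int\psi\,dS_n=-a_n^{-1}\int\psi'S_n\,dz$ converges in law to $\int\psi\,dZ$. This is a non-degenerate stable variable, because $\psi$ is continuous and $\psi(0)\ne0$. Hence $\bP(H_n\ge ca_n)\ge1/2$ for some $c>0$ and all large $n$. The lower bounds on the means follow.
\end{proof}

\appendix
\section{Proof of Lemma \ref{two}}\label{app}

After an affine change of variable, $\phi$ is defined on the unit disc and $|\phi|\le a$ on $(-1,1)$. Put $\Lambda=\log(e+B/a)\ge1$ and $\omega(\zeta)=\frac2\pi\big|\arg\frac{1+\zeta}{1-\zeta}\big|$. In the upper and in the lower half-disc, $\omega$ is the harmonic measure of the circular arc. The function $\log|\phi|$ is subharmonic and bounded above, so $\log|\phi|\le\log a+\Lambda\omega$. For $|\zeta|\le1/2$ we have
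\[
\omega(\zeta)\le\frac2\pi\cdot\frac{2|\zeta|}{1-|\zeta|^2}\le2|\zeta|.
\]
Hence $|\phi|\le ea$ on the circle $|\zeta|=1/(2\Lambda)$. Cauchy's estimate gives $|\phi^{(k)}(0)|\le e\,k!\,(2\Lambda)^ka$. \qed

\end{document}
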